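\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=1.0in, includefoot]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\der}{\operatorname{der}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
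\newcommand{\bT}{\mathbf{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Four dimensional symplectic compatible systems]{A short proof of big monodromy for four dimensional symplectic compatible systems of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\rho_\lambda\}_\lambda$ be a four dimensional strictly compatible system of $\Q$ with distinct Hodge-Tate numbers and one fully symplectic member. Hui proved that almost all members are fully symplectic. When the similitude character is odd, he also proved that the system is potentially automorphic and that almost all residual images contain a conjugate of $\Sp_4(\F_\ell)$. We give a short proof of this theorem, using neither algebraic envelopes nor formal bi-characters. The ultraproduct of the residual representations is treated as one more member of the system, and the members are compared through their exterior squares. We also show that the similitude character is always odd.
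\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $E$ be a number field and $\{\rho_\lambda:\Gal_\Q\to\GL_n(\overline E_\lambda)\}_\lambda$ a compatible system indexed by the finite places of $E$. Write $\ell$ for the residue characteristic of $\lambda$, $\bG_\lambda$ for the Zariski closure of the image of $\rho_\lambda$, $\bG_\lambda^{\der}$ for the derived group of $\bG_\lambda^\circ$, and $\bar\rho_\lambda$ for the semisimplified reduction. One expects that a single large $\bG_{\lambda_0}$ forces $\bG_\lambda$ and $\bar\rho_\lambda(\Gal_\Q)$ to be large for \emph{almost all} (all but finitely many) $\lambda$. Results in this direction are known
\begin{itemize}
\item for elliptic curves and modular forms, see \cite{Se72},\cite{Ri77};
\item for automorphic systems with $n=4$, see \cite{Die02},\cite{Ra13},\cite{CG13},\cite{We22}, \cite{Hu23b},\cite{Sh26};
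\item for general systems, with $\ell$ in a set of Dirichlet density one, see \cite{Lar95}, \cite{BLGGT14},\cite{PSW18},\cite{BH26}.
\end{itemize}

Take $n=4$. We call $\rho_\lambda$ \emph{fully symplectic} if $\bG_\lambda^{\der}=\Sp_4$ for some non-degenerate alternating form. Then $\rho_\lambda$ maps to the normalizer $\GSp_4$ of $\Sp_4$ and has a similitude character $\mu_\lambda$. A character is \emph{odd} if it sends complex conjugation to $-1$, and \emph{even} otherwise. Our purpose is to give a simpler proof of the main theorem of \cite{Hu23a}.

\begin{thm}[{Hui \cite[Theorem 1.2]{Hu23a}}]\label{main}
Let $\{\rho_\lambda:\Gal_\Q\to\GL_4(\overline E_\lambda)\}_\lambda$ be a strictly compatible system whose Hodge-Tate numbers are distinct, and assume that one member $\rho_{\lambda_0}$ is fully symplectic.
\begin{enumerate}[(i)]
\item Almost all $\rho_\lambda$ are fully symplectic.
\item Assume also that $\mu_{\lambda_0}$ is odd. Then the system is potentially automorphic, and for almost all $\lambda$ the group $\bar\rho_\lambda(\Gal_\Q)$ contains a conjugate of $\Sp_4(\F_\ell)$.
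\end{enumerate}
\end{thm}

The method also shows that the extra assumption in (ii) can be dropped. This supplement plays no part in the proof of Theorem \ref{main}.

\begin{prop}\label{odd}
For every system as in Theorem \ref{main}, the character $\mu_{\lambda_0}$ is odd.
\end{prop}

\subsection{Remarks and comparisons of techniques}

\subsubsection{The original proof}
The argument of \cite{Hu23a} rests on two general theories. One is the $\lambda$-independence of the formal bi-character \cite{Hu13}. The other is the theory of algebraic envelopes \cite{Hu15},\cite{Hu23b}, which builds on \cite{No87} to approximate residual images by reductive groups in characteristic $\ell$. They leave $\SL_2\times\SL_2$ and $\SO_4$ as alternatives to $\Sp_4$. The first is excluded by potential automorphy in dimension two, which needs the oddness criterion of \cite{CG13}. Excluding the second takes a lifting theorem from \cite{Pat19}, a $\lambda$-independence theorem in dimension three, and a rank computation in an auxiliary system. Assertion (ii) requires Serre's modularity conjecture, the envelopes of another auxiliary system, and a separate treatment of induced residual representations.

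We know of no other proof of Theorem \ref{main}. The later works \cite{DWW24} and \cite{Da25}, in dimensions five and six, also take \cite{Hu13} and \cite{Hu23b} as input.

\subsubsection{The present proof}
We keep the potential automorphy theorem of \cite{BLGGT14}, Serre's conjecture and Fontaine-Laffaille theory. The other steps above are replaced by two observations.

First, the ultraproduct $\rho_*$ of the $\bar\rho_\lambda$ is a representation in characteristic zero with the same Frobenius polynomials as the $\rho_\lambda$. One elementary argument applies to all of these representations: modulo scalars, the monodromy group has rank two and no non-trivial character. This gives connectedness and the list of three groups at once.

Second, the exterior squares of the three groups decompose as $5+1$, $3+3$ and $4+1+1$. Neither of the last two partitions has a proper refinement on this list, so in both unwanted cases the summands are residually irreducible. After a twist they are orthogonal with trivial similitude character, so the parity condition of \cite{BLGGT14} holds automatically. Both cases are thus excluded by the same argument.

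Only the last paragraph of the proof uses the structure of finite linear groups. There a theorem of Larsen-Pink \cite{LP11} takes the place of Nori's theory. No result of \cite{Hu13}, \cite{Hu15}, \cite{Hu23a} or \cite{Hu23b} is assumed. In particular, the irreducibility theorem \cite[Theorem 1.1]{Hu23a} over totally real fields is not needed, and we do not reprove it.

\subsubsection{Sources of the ideas}
The plan of using potential automorphy for (i), and Serre's conjecture with Goursat's lemma for (ii), is Hui's. Lifting residual constituents at infinitely many places to one compatible system goes back to \cite{Se72},\cite{Se87},\cite{Die02}; versions of Proposition \ref{lift} appear in \cite{Hu23b} and \cite{Da25}. The use of characteristic polynomials to control maximal tori and components is due to Serre \cite{Se81}, and Lemma \ref{eigen} is close to the study of weak abelian direct summands in \cite{BH25}. Exterior squares are used for irreducibility questions in \cite{Ra13},\cite{CG13}, and the isomorphism $\PGSp_4\cong\SO_5$ in \cite{DWW24}. Ultraproducts of finite fields have been applied to Nori's theory by Hrushovski-Pillay \cite{HP95}, and to compatible systems over function fields by Cadoret \cite{Cad}. Proposition \ref{odd} follows the method of Calegari \cite{Ca11}.

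\subsection{Structure of the article}
In Section 2 we state the results that we quote, set up the ultraproduct, and lift small residual constituents. In Section 3 we list the possible monodromy groups and then prove Theorem \ref{main} and Proposition \ref{odd}.

\section{Preliminaries}

\subsection{Compatible systems}\label{cs}
Let $\Sigma_E$ be the set of finite places of $E$. The cyclotomic character $\epsilon_\ell$ is given Hodge-Tate number $1$. A \emph{constituent} of a representation means a composition factor.

\begin{defi}[{\cite[$\mathsection5.1$]{BLGGT14}}]
A family $\{R_\lambda:\Gal_\Q\to\GL_n(\overline E_\lambda)\}_{\lambda\in\Sigma_E}$ of continuous semisimple representations is a (weakly) compatible system if, for some finite set $S$ of primes,
\begin{enumerate}[(a)]
\item $R_\lambda$ is unramified at each $p\notin S\cup\{\ell\}$, and the characteristic polynomial of $R_\lambda(\Frob_p)$ lies in $E[t]$ and does not depend on $\lambda$;
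\item $R_\lambda$ is de Rham at $\ell$, crystalline if $\ell\notin S$, and its Hodge-Tate numbers do not depend on $\lambda$.
\end{enumerate}
It is strictly compatible if moreover, for each $p$, the Frobenius semisimplified Weil-Deligne representation of $R_\lambda$ at $p$ is the same for all $\lambda\nmid p$.
\end{defi}

These conditions are preserved by duals and tensor products. We fix $\overline\Q\supset E$ and $E$-embeddings $\overline\Q\to\overline E_\lambda$. Through them, a system with any other coefficient field in $\overline\Q$ also has a member at each $\lambda\in\Sigma_E$. A de Rham character of $\Gal_\Q$ has the form $\epsilon_\ell^a\psi$ with $a\in\Z$ and $\psi$ of finite order \cite[Chapter III]{Se98}. It therefore belongs to a compatible system, whose members all have the same parity.

\subsection{Automorphy of Galois representations}
An $n$-dimensional representation of $\Gal_\Q$ is \emph{potentially automorphic} if, for some totally real Galois number field $F$, its restriction to $\Gal_F$ is attached to a regular algebraic, polarized, cuspidal automorphic representation of $\GL_n(\A_F)$. For a compatible system it suffices to check this at one place. The following is \cite[Theorem C]{BLGGT14}, with potential diagonalizability supplied by \cite[Lemma 1.4.3(2)]{BLGGT14}.

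\begin{thm}\label{pauto}
Let $\ell\geq2(n+1)$, and let $\sigma:\Gal_\Q\to\GL_n(\overline\Q_\ell)$ be continuous and unramified almost everywhere. Assume that
\begin{enumerate}[(1)]
\item $\sigma$ maps to $\GSp_n$ with odd similitude character, or to $\GO_n$ with even similitude character;
\item $\sigma$ is crystalline at $\ell$, with $n$ distinct Hodge-Tate numbers in an interval of length $\ell-2$;
\item $\bar\sigma$ is irreducible on $\Gal_{\Q(\zeta_\ell)}$.
\end{enumerate}
Then $\sigma$ is potentially automorphic and belongs to a compatible system of $\Q$.
\end{thm}

We also need the strong form of Serre's conjecture \cite{Se87}, and the usual control of the weight in it.

\begin{thm}[\cite{KW09},\cite{Ki09}]\label{serre}
Let $\ell$ be odd. A continuous irreducible $\theta:\Gal_\Q\to\GL_2(\overline\F_\ell)$ with odd determinant arises from a cuspidal eigenform whose weight is the Serre weight of $\theta$ and whose level is the prime-to-$\ell$ Artin conductor of $\theta$.
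\end{thm}

\begin{thm}[\cite{FL82}]\label{FL}
Let $\ell$ be odd and $R$ a crystalline $\overline\Q_\ell$-representation of $\Gal_{\Q_\ell}$ with Hodge-Tate numbers in an interval of length $\ell-2$. Let $\theta$ be a subquotient of the reduction of a stable lattice in $R$.
\begin{enumerate}[(i)]
\item If $\dim\theta=1$, then $\theta\otimes\bar\epsilon_\ell^{-a}$ is unramified for some Hodge-Tate number $a$ of $R$.
\item If $\dim\theta=2$ and the Hodge-Tate numbers of $R$ are distinct, then $\theta\otimes\bar\epsilon_\ell^{-a}$ has Serre weight $b-a+1$ for two of these numbers $a<b$.
\end{enumerate}
\end{thm}

To obtain this form of the statement, recall that $\theta$ comes from a Fontaine-Laffaille module whose weights form a sub-multiset of those of $R$. In (ii), the twist has weights $0$ and $j=b-a$. On inertia it is therefore $\omega_2^j\oplus\omega_2^{\ell j}$, with $\omega_2$ fundamental of level two, or $\left(\begin{smallmatrix}\bar\epsilon_\ell^j&*\\0&1\end{smallmatrix}\right)$, and it is finite flat when $j=1$. The recipe of \cite[$\mathsection2$]{Se87} gives the weight $j+1$.

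\subsection{Ultraproducts and big images}
Fix a non-principal ultrafilter $\cU$ on $\Sigma_E$. We say that a property holds for \emph{most} $\lambda$ if it holds on a set in $\cU$. Such a set is infinite, and among finitely many exhaustive alternatives one holds for most $\lambda$. Every infinite set lies in some non-principal ultrafilter. Since $\cU$ is arbitrary, \emph{it suffices to prove Theorem \ref{main} with ``most'' in place of ``almost all''}.

Let $k_\lambda\cong\overline\F_\ell$ be the residue field of $\overline E_\lambda$. The ultraproduct $k_*$ is obtained from $\prod_\lambda k_\lambda$ by identifying families that agree for most $\lambda$. It is an algebraically closed field. An algebraic number is integral at almost all $\lambda$, so reduction embeds $\overline\Q$ in $k_*$.

Let $V_\lambda$ be a $k_\lambda$-representation of a group $\Delta_\lambda$, of fixed dimension $n$. The ultraproduct $V_*$ is an $n$-dimensional $k_*$-representation of $\prod_\lambda\Delta_\lambda$, and its formation commutes with tensor operations. By lifting a basis, we see that every subspace $W_*\subset V_*$ is an ultraproduct of subspaces $W_\lambda\subset V_\lambda$. Moreover,
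\begin{equation}\label{los}
W_*\text{ is stable (resp.\ pointwise fixed)}\iff\text{so is }W_\lambda\text{ for most }\lambda.
\end{equation}
Here $\Leftarrow$ is clear, and $\Rightarrow$ holds because counterexamples $(g_\lambda,w_\lambda)\in\Delta_\lambda\times W_\lambda$ for most $\lambda$ assemble to a counterexample for $W_*$. It follows that $V_*$ is semisimple if the $V_\lambda$ are, and that its constituents have the same dimensions as those of most $V_\lambda$.

The next result lets us return from $k_*$ to finite groups.

\begin{thm}[{\cite[Theorem 0.5]{LP11}}]\label{LP}
The split group $\PGSp_4$ has a representation on a free $\Z$-module $U$ of finite rank with the following property. Let $\ell$ be odd and $\Delta\subset\PGSp_4(\overline\F_\ell)$ a finite subgroup. If every $\Delta$-stable subspace of $U\otimes\overline\F_\ell$ is $\PGSp_4$-stable, then $\Delta$ contains a conjugate of $\Sp_4(\F_q)/\{\pm1\}$ for some power $q$ of $\ell$.
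\end{thm}

The conclusion in \cite{LP11} is that $\Delta$ contains the derived group of the fixed points of a Frobenius map. For type $C_2$ in odd characteristic, every Frobenius map is conjugate to a standard one, which gives the form above.

\subsection{Lifting low dimensional residual constituents}

\begin{prop}\label{lift}
Let $\{R_\lambda\}_\lambda$ be a strictly compatible system of $\Q$, and for most $\lambda$ let $\theta_\lambda$ be a constituent of $\bar R_\lambda$. Assume that either
\begin{enumerate}[(a)]
\item the $\theta_\lambda$ are characters, or
\item the $\theta_\lambda$ are two dimensional with odd determinant, and the Hodge-Tate numbers of the system are distinct.
\end{enumerate}
Then there is a compatible system $\{\sigma_\lambda\}_\lambda$ with $\bar\sigma_\lambda\cong\theta_\lambda$ for most $\lambda$.
\end{prop}

\begin{proof}
We may take $\ell$ large. At $p\neq\ell$, the conductor exponent of $\theta_\lambda$ is zero if $p\notin S$, and otherwise is at most $2$ plus the Swan conductor of $\bar R_\lambda$. Wild inertia is a pro-$p$ group, so this Swan conductor equals that of $R_\lambda$, which is independent of $\lambda$ by strict compatibility. Hence the prime-to-$\ell$ conductor of $\theta_\lambda$ divides a fixed integer $N$.

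By Theorems \ref{FL} and \ref{serre}, there is a Hodge-Tate number $a$ such that $\theta_\lambda\otimes\bar\epsilon_\ell^{-a}$ arises from a Dirichlet character modulo $N$ in case (a), and from a newform of bounded weight and level dividing $N$ in case (b). After replacing the character or form by a Galois conjugate, we may take the reduction along the fixed embedding $\overline\Q\to\overline E_\lambda$. There are finitely many choices for $a$ and for the character or form, so one choice serves for most $\lambda$.
\end{proof}

\section{Proofs of the results}
From now on $\{\rho_\lambda\}_\lambda$ is as in Theorem \ref{main}, with no assumption on the parity of $\mu_{\lambda_0}$ unless stated. The ultraproduct of the $\bar\rho_\lambda$ is a semisimple representation
$$\rho_*:\Pi:=\prod_\lambda\Gal_\Q\longrightarrow\GL_4(k_*).$$
For $p\notin S$, embed $\Frob_p$ diagonally in $\Pi$. Then $\rho_*(\Frob_p)$ has the same characteristic polynomial in $E[t]$ as $\rho_\lambda(\Frob_p)$ for $\lambda\nmid p$.

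\subsection{The possible monodromy groups}

\begin{lem}\label{eigen}
Let $r$ be an algebraic representation of $\GL_4$, and let $\sigma:\Gal_\Q\to\GL_d(\overline E_{\lambda_0})$ be continuous and unramified almost everywhere, with $d\leq2$. Suppose $r(\rho_{\lambda_0}(\Frob_p))$ and $\sigma(\Frob_p)$ share an eigenvalue for almost all $p$. Then $r(\rho_{\lambda_0}(g)s)$ and $\sigma(g)$ share an eigenvalue for all $g\in\Gal_\Q$ and $s\in\Sp_4$.
\end{lem}

\begin{proof}
Let $\bM\subset\GSp_4\times\GL_d$ be the Zariski closure of the image of $(\rho_{\lambda_0},\sigma)$. Sharing an eigenvalue is the vanishing of a resultant, so by Chebotarev's theorem $r(x)$ and $y$ share an eigenvalue for all $(x,y)\in\bM$. The kernel of $\bM\to\GL_d$ is $\bN\times1$, where $\bN$ is normal in $\bG_{\lambda_0}$ and $\dim\bN\geq10-4$. Thus $\bN\cap\Sp_4$ is an infinite normal subgroup of $\Sp_4$, and so $\bM\supset\Sp_4\times1$.
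\end{proof}

\begin{prop}\label{small}
Fix $m\geq0$ and put $R_\lambda=(\rho_\lambda\otimes\rho_\lambda^\vee)^{\otimes m}$.
\begin{enumerate}[(i)]
\item For every $\lambda$, all one dimensional constituents of $R_\lambda$ are trivial.
\item For most $\lambda$, all one dimensional constituents of $\bar R_\lambda$ are trivial.
\item For most $\lambda$, no two dimensional constituent of $\bar\rho_\lambda$ has odd determinant.
\end{enumerate}
\end{prop}

\begin{proof}
Take $r=(\mathrm{std}\otimes\mathrm{std}^\vee)^{\otimes m}$ in (i) and (ii), and $r=\mathrm{std}$ in (iii). If an assertion fails, the offending constituents come from a compatible system $\{\sigma_\lambda\}_\lambda$, by $\mathsection\ref{cs}$ for (i) and by Proposition \ref{lift} for (ii) and (iii). For almost all $p$, the resultant of the Frobenius polynomials at $p$ of $\{\sigma_\lambda\}_\lambda$ and $\{r\circ\rho_\lambda\}_\lambda$ is an algebraic number whose image in some $\overline E_\lambda$, or in $k_*$, is zero. So it is zero, and Lemma \ref{eigen} applies to $\sigma_{\lambda_0}$.

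In (i) and (ii), given $g$, choose $s$ so that $\rho_{\lambda_0}(g)s$ is scalar. As $r$ kills scalars, we get $\sigma_{\lambda_0}(g)=1$. Hence all $\sigma_\lambda$ are trivial, a contradiction. In (iii), take $g=1$ and $s=-1$. Then the matrices $-1$ and $1$ share an eigenvalue, which is absurd.
\end{proof}

For $\lambda\in\Sigma_E\cup\{*\}$, let $\bH_\lambda\subset\GL_4$ be the Zariski closure of the group generated by the image of $\rho_\lambda$ and the scalars $\Gm$. Put $\bD_\lambda=[\bH_\lambda,\bH_\lambda]$.

\begin{prop}\label{three}
For every $\lambda\in\Sigma_E\cup\{*\}$ we have $\bH_\lambda=\Gm\bD_\lambda$, and $\bD_\lambda$ is conjugate to one of the following groups. The table gives the dimensions of the irreducible summands of the four dimensional representation $V$ and of $\wedge^2V$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}\hline
$\bD_\lambda$ & $V$ & $\wedge^2V$\\ \hline
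$\Sp_4$ & $4$ & $5+1$\\ \hline
$\SO_4$ & $4$ & $3+3$\\ \hline
$\SL_2\times\SL_2$ & $2+2$ & $4+1+1$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
We drop the index from $\bH_\lambda$ and $\bD_\lambda$. The ground field has characteristic zero and $V$ is semisimple, so $\bH$ is reductive. Let $\bT$ be a maximal torus of $\bH$, taken diagonal.

\emph{The maximal torus.} Consider the homogeneous symmetric polynomial
$$(t_1t_2-t_3t_4)(t_1t_3-t_2t_4)(t_1t_4-t_2t_3)$$
in the eigenvalues of a matrix. It vanishes on $\GSp_4$. By compatibility and Chebotarev's theorem it vanishes on the image of every member of the system. Hence it vanishes on the images of their reductions and of $\rho_*$, and so on $\bH$. As $\bT$ is irreducible, after permuting coordinates we have
$$\bT\subset\bT_0:=\{\diag(t_1,t_2,t_3,t_4):t_1t_4=t_2t_3\}.$$
The characteristic polynomials of the matrices $z\rho_{\lambda_0}(\Frob_p)$, for $z\in\Q^\times$ and $p$ large, are Zariski dense among those of $\GSp_4$. So they form a subset of $E^4$ whose closure, over any field containing $E$, has dimension three. They are also characteristic polynomials of elements of $\bH$. But every element of $\bH$ has the characteristic polynomial of a diagonal matrix $t$ with $t^e\in\bT$, where $e=[\bH:\bH^\circ]$. Hence $\dim\bT\geq3$ and $\bT=\bT_0$.

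\emph{Characters.} The representation $V\otimes V^\vee$ of $\bH/\Gm$ is faithful and self-dual. Every character of $\bH/\Gm$ therefore occurs on a line in some $(V\otimes V^\vee)^{\otimes m}$. It is trivial, by Proposition \ref{small}(i) if $\lambda\in\Sigma_E$, and by Proposition \ref{small}(ii) and \eqref{los} if $\lambda=*$.

\emph{Conclusion.} The four weights of $\bT$ on $V$ are distinct, so its normalizer $N_{\bH}(\bT)$ lies in the solvable group $\Gm^4\rtimes S_4$. By conjugacy of maximal tori, $\bH=\bH^\circ N_{\bH}(\bT)$. Thus $\bH/\bH^\circ$ is solvable and has no non-trivial character, so $\bH$ is connected. The torus $\bH/\Gm\bD$ has no non-trivial character either, so $\bH=\Gm\bD$. Now $\bD$ is semisimple with maximal torus $\{\diag(x,y,y^{-1},x^{-1})\}$. In particular it has rank two and no trivial summand in $V$. If $V$ is reducible, this forces $\bD=\SL_2\times\SL_2$. If $V$ is irreducible, then $\bD$ is $\Sp_4$ or $\SO_4$, since types $A_2$ and $G_2$ have no irreducible representation of dimension four. The decompositions of $\wedge^2V$ are standard.
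\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first draw two consequences of Proposition \ref{three}.

Let $\lambda\in\Sigma_E$. Then $\bG_\lambda^{\der}=\bD_\lambda$. Write $\rho_\lambda(g)=zd$ with $z\in\Gm$ and $d\in\bD_\lambda$, and set $\mu_\lambda(g)=z^2$. Since $\bD_\lambda$ preserves a non-degenerate bilinear form, $\mu_\lambda$ is a well-defined similitude character and $\rho_\lambda\cong\rho_\lambda^\vee\otimes\mu_\lambda$. \emph{The $\mu_\lambda$ form a compatible system.} Indeed, $\mu_{\lambda_0}\subset\wedge^2\rho_{\lambda_0}$ is de Rham, so it lies in a system $\{\mu'_\lambda\}_\lambda$, and comparing Frobenius polynomials gives $\rho_\lambda\cong\rho_\lambda^\vee\otimes\mu'_\lambda$. Then $\mu_\lambda/\mu'_\lambda$ occurs in $\rho_\lambda\otimes\rho_\lambda^\vee$, and is trivial by Proposition \ref{small}(i).

Next, $\prod_\lambda\Gal_{\Q(\zeta_\ell)}$ contains $[\Pi,\Pi]$, so the Zariski closure of its image under $\rho_*$ lies between $\bD_*$ and $\Gm\bD_*$. By \eqref{los} we obtain:
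\begin{itemize}
\item[$(\dagger)$] For most $\lambda$, the row of $\bD_*$ in the table gives the dimensions of the constituents of $\bar\rho_\lambda$ and of $\wedge^2\bar\rho_\lambda$, both on $\Gal_\Q$ and on $\Gal_{\Q(\zeta_\ell)}$. In particular, the partition of $6$ belonging to $\bD_*$ refines the one belonging to $\bD_\lambda$.
\end{itemize}

\medskip
\textbf{(i).} Put $\Lambda_\lambda=\wedge^2\rho_\lambda\otimes\mu_\lambda^{-1}$, a summand of $\rho_\lambda\otimes\rho_\lambda^\vee$. These representations form a compatible system. If $h_1<h_2<h_3<h_4$ are the Hodge-Tate numbers of $\rho_\lambda$, then that of $\mu_\lambda$ is $h_1+h_4=h_2+h_3$. So those of $\Lambda_\lambda$ are
\begin{equation}\label{HT}
0,\quad0,\quad\pm(h_2-h_1),\quad\pm(h_3-h_1).
\end{equation}
Suppose $\bD_\lambda\neq\Sp_4$ for most $\lambda$. Choose one such $\lambda$ satisfying $(\dagger)$, with $\ell$ large. We check the conditions of Theorem \ref{pauto} for all irreducible summands of $\Lambda_\lambda$.
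\begin{enumerate}[(1)]
\item In the notation above, $\Lambda_\lambda(g)=\wedge^2d$. For $\SO_4$, the summands are the adjoint representations of its two simple factors. For $\SL_2\times\SL_2$, they are $\mathrm{std}\otimes\mathrm{std}$ and two trivial characters. Each preserves a non-degenerate symmetric form, so its similitude character is trivial.
\item In both cases two summands have odd dimension. Being self-dual, each of them has $0$ as a Hodge-Tate number. By \eqref{HT}, no summand has a repeated Hodge-Tate number. The rest of the condition holds because $\ell$ is large.
\item Neither $3+3$ nor $4+1+1$ has a proper refinement in the table. By $(\dagger)$, every summand is residually irreducible on $\Gal_{\Q(\zeta_\ell)}$.
\end{enumerate}
So each summand belongs to a compatible system. By the theorems of Chebotarev and Brauer-Nesbitt, $\Lambda_{\lambda_0}$ is the sum of the members of these systems at $\lambda_0$, which have dimension at most four. But $\Lambda_{\lambda_0}$ has an irreducible summand of dimension five. Hence $\bD_\lambda=\Sp_4$ for most $\lambda$.\qed

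\medskip
\textbf{(ii).} Since $3+3$ does not refine $5+1$, assertion (i) and $(\dagger)$ show that $\bD_*\neq\SO_4$. Suppose $\bD_*=\SL_2\times\SL_2$. By $(\dagger)$, for most $\lambda$ there are decompositions into irreducible representations
$$\bar\rho_\lambda=W\oplus W',\qquad\wedge^2\bar\rho_\lambda=(W\otimes W')\oplus\det W\oplus\det W',$$
with $\dim W=\dim W'=2$. By (i), the odd character $\bar\mu_\lambda$ is a constituent of $\wedge^2\bar\rho_\lambda$. So $W$ or $W'$ has odd determinant, contrary to Proposition \ref{small}(iii). Therefore $\bD_*=\Sp_4$.

By $(\dagger)$, most $\bar\rho_\lambda$ are irreducible on $\Gal_{\Q(\zeta_\ell)}$. Most $\rho_\lambda$ are symplectic with odd similitude character, so Theorem \ref{pauto} applies to one of them. Thus the system is potentially automorphic.

Finally, $\bH_*=\GSp_4$ stabilizes the line spanned by a non-degenerate alternating form. By \eqref{los} the same is true of most $\bar\rho_\lambda$, and we choose bases in which these forms are standard. Let $\Delta_\lambda\subset\PGSp_4(k_\lambda)$ be the projective image of $\bar\rho_\lambda$, and let $U$ be as in Theorem \ref{LP}. Suppose that for most $\lambda$ some subspace of $U\otimes k_\lambda$ is stable under $\Delta_\lambda$ but not under $\PGSp_4(k_\lambda)$. By \eqref{los}, the ultraproduct of these subspaces is stable under $\Pi$ but not under $\PGSp_4(k_*)$. This contradicts $\bH_*=\GSp_4$. Hence Theorem \ref{LP} applies for most $\lambda$, and $k_\lambda^\times\cdot\bar\rho_\lambda(\Gal_\Q)$ contains a conjugate of $\Sp_4(\F_\ell)$. This group is perfect for odd $\ell$, so taking commutators shows that it lies in $\bar\rho_\lambda(\Gal_\Q)$.\qed

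\subsection{Proof of Proposition \ref{odd}}
We quote two further results.
\begin{itemize}
\item For a compatible system with distinct Hodge-Tate numbers, there is a set of primes $\ell$ of Dirichlet density one such that every irreducible member at a place $\lambda\mid\ell$ is residually irreducible \cite[Proposition 5.3.2]{BLGGT14}.
\item Let $F$ be totally real and $n$ odd. If an irreducible representation of $\Gal_F$ is attached to a regular algebraic, polarized, cuspidal automorphic representation of $\GL_n(\A_F)$, then complex conjugations have trace $\pm1$ on it \cite{Ta12} (see also \cite{CLH16}).
\end{itemize}
Choose $\cU$ to contain the set of places above this density one set. By Theorem \ref{main}(i), most $\bar\rho_\lambda$ are irreducible, so $\bD_*\neq\SL_2\times\SL_2$. As before $\bD_*\neq\SO_4$, and thus $\bD_*=\Sp_4$. For most $\lambda$, the five dimensional summand $\tau$ of $\Lambda_\lambda$ has Zariski dense image in $\SO_5$, and it satisfies the conditions of Theorem \ref{pauto} by \eqref{HT} and $(\dagger)$. So $\tau$ becomes automorphic, and stays irreducible, over a totally real field. Hence $\tr\tau(c)=\pm1$ for a complex conjugation $c$.

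If $\mu_\lambda(c)=1$, then $\rho_\lambda(c)$ lies in $\Sp_4$ and has square $1$. Its eigenspaces have even dimension, so its trace $t$ is $0$ or $\pm4$. Then $\tr\tau(c)=(t^2-4)/2-1$ is $-3$ or $5$, a contradiction. So $\mu_\lambda$ is odd, and therefore $\mu_{\lambda_0}$ is odd.\qed

\end{document}
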